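\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Diffusion equations with arbitrary coefficients]{Existence and uniqueness for one-dimensional diffusion equations with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the forward Kolmogorov equation $\partial_tp=\partial_x^2(Fp)-\partial_x(Gp)$ and the associated stochastic differential equation, for arbitrary Borel functions $F\geq0$ and $G$ on the line. We give a necessary and sufficient condition on the coefficients for the stochastic equation to have a weak solution from every point, and another for it to have a solution that is unique in law. The second condition is an explicit integral test. Nothing is assumed about continuity, local integrability, or the zeros of $F$. This extends the Engelbert--Schmidt theorem to all drifts, and the tests at boundary points and isolated singular points to all singular sets. For bounded coefficients on $[0,1]$, as in population genetics, the test decides exactly when the forward equation has a unique nonnegative measure solution with no boundary conditions imposed.
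\end{abstract}

\maketitle

\section{Introduction}

The frequency of a gene in a large population is usually modelled by a diffusion \cite{Kimura}. Its distribution solves a forward Kolmogorov equation
\begin{equation}\label{pde}
\partial_tp=\partial_x^2\big(F(x)p\big)-\partial_x\big(G(x)p\big),\qquad p(0)=p^0,
\end{equation}
in which $F$ vanishes at the states where one type is missing. In Feller's theory \cite{Feller}, the behavior at such states is specified through lateral conditions. Chalub and Souza \cite{CS} treated smooth coefficients on $[0,1]$ that vanish at the endpoints, with $F$ positive inside and with simple zeros. They showed that, if \eqref{pde} is read as an equation for measures on the closed interval, then it has a unique solution, and the conservation laws of the genetic model follow from it. No further condition has to be supplied.

This property is delicate. It can fail when $F(x)=x$ near the origin and $G$ is continuous with $G(0)=0$; see \cite{ABBP}. With discontinuous coefficients there may be no solution at all. One is led to ask for which coefficients the equation alone determines the evolution. The same question for the stochastic equation
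\begin{equation}\label{sde}
\rd X_t=G(X_t)\,\rd t+\sqrt{2F(X_t)}\,\rd W_t
\end{equation}
is the problem of weak existence and uniqueness in law. We answer it for all Borel functions $F:\R\to[0,\infty)$ and $G:\R\to\R$. Since laws do not depend on the sign of the noise coefficient, this covers every scalar autonomous It\^o equation.

Complete answers have been available when one of the two terms is absent. For $G=0$, Engelbert and Schmidt \cite{ES85,ES91} compared the zero set of $F$ with the set where $1/F$ is not locally integrable. Solutions exist from all points exactly when the first set contains the second, and they are also unique exactly when the two sets agree. For $F=0$, see Binding \cite{Binding}, and also \cite{BMN}.

When both terms are present, the standard sufficient condition is that $F>0$ and $(1+|G|)/F$ be locally integrable \cite{ES91}, \cite[\S5.5]{KS}. Cherny and Engelbert \cite{CE} classified the \emph{isolated} points at which this integrability fails, for $F>0$. Sticky reflection, where $F=0<G$ at a boundary point, is studied in \cite{EP}, and related equations whose drift is expressed by local times are studied in \cite{BE}. From the side of processes, It\^o and McKean \cite{IM} described non-regular diffusions, with their shunts and traps. Assing and Schmidt \cite{AS} developed the stochastic calculus of these strong Markov processes and their relation to equations such as \eqref{sde}. To our knowledge, no test on general coefficients has been given that decides existence and uniqueness among all solutions, Markov or not.

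Our criterion involves four \emph{types} of points. A point may have several types, or none. We say that $x$ is
\begin{itemize}
\item \emph{regular}, if $(1+|G|)/F$ is integrable in a neighborhood of $x$, where $1/0=\infty$;
\item a \emph{trap}, if $F(x)=G(x)=0$;
\item a \emph{right source}, if for some $c>x$ there is a measure $\mu\geq0$ on $[x,c)$ with
\begin{equation}\label{source}
\int(1+F+|G|)\,\rd\mu<\infty,\qquad G\mu-(F\mu)'=\one_{(x,c)}\quad\text{in }\mathcal D'((-\infty,c));
\end{equation}
\item a \emph{left source}, if the mirror condition holds.
\end{itemize}
Mirror statements are obtained from the reflection $y\mapsto-y$, which changes the sign of the drift. As in \cite{CE}, points that are not regular are called \emph{singular}. They form a closed set $S$. There is one more obstruction to existence, which we call a \emph{dead end}. It is defined through the same stationary equation in Definition~\ref{deadend}, and it describes a point that cannot be avoided but can only be approached with $\int|G(X_t)|\,\rd t=\infty$.

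Our main result is the following. Solutions are allowed to explode.

\begin{thm}\label{main}
Let $F\geq0$ and $G$ be arbitrary Borel functions on $\R$.
\begin{enumerate}
\item[(a)] Equation \eqref{sde} has a solution from every point if and only if every point has at least one type and there are no dead ends.
\item[(b)] It has a solution that is unique in law from every point if and only if every point has exactly one type and there are no dead ends.
\item[(c)] If $G$ is locally bounded, there are no dead ends.
\end{enumerate}
\end{thm}

The condition in (b) can be checked by quadratures. Suppose that $F>0$ outside $S$. For $y\notin S$, let $r(y)\leq\infty$ be the right end of the component of $S^c$ containing $y$. Given $c\in\R$, define on $(-\infty,c)$
\[
\ell_c(y)=\int_y^{r(y)\wedge c}\exp\Big(-\int_y^z\frac GF\Big)\rd z\quad(y\notin S),\qquad \ell_c=0\ \text{ on }S,
\]
and the measure
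\begin{equation}\label{mc}
m_c=\one_{S^c}\frac{\ell_c}{F}\,\rd y+\one_S\frac{\rd y}{\gamma}+\sum_{l}\frac{\ell_c(l+)}{\gamma(l)}\,\delta_l,\qquad \gamma=\max(G,0)\,\one_{\{F=0\}}.
\end{equation}
The sum runs over the finite left ends $l<c$ of the components of $S^c$. Here $\ell_c(l+)$ is an upper limit, $a/0=\infty$ for $a>0$, and $0/0=0$.

\begin{thm}[Integral test]\label{test}
Equation \eqref{sde} has a solution that is unique in law from every point if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] Every zero of $F$ is singular.
\item[(ii)] Every singular point $x$ satisfies exactly one of
\[
F(x)=G(x)=0;\qquad \int_{[x,c)}(1+|G|)\,\rd m_c<\infty\ \text{ for some }c>x;
\]
and the mirror image of the latter condition.
\item[(iii)] There is no pair $u<z$ for which $m_z((u,z))<\infty$, while $\int_{(u,c)}|G|\,\rd m_z$ is finite for all $c<z$ and infinite for $c=z$. The same holds after reflection.
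\end{enumerate}
\end{thm}

\begin{rmk}
Condition (iii) is automatic for locally bounded $G$. If $G=0$ there are no sources, and Theorem~\ref{main} is the Engelbert--Schmidt theorem. If $F=0$, only the middle term of \eqref{mc} remains, and (ii) is a condition of Osgood type. The first term of \eqref{mc} is the integrand of Feller's test, and the last one is the time spent at sticky points. In general all three contribute, and $S$ can be any closed set.
\end{rmk}

The proof rests on a correspondence between solutions of \eqref{sde} and stationary solutions of \eqref{pde} with unit flux. In one direction we use occupation measures. In the other we use the superposition principle of Figalli and Trevisan \cite{Figalli,Trevisan}. Neither step needs the Markov property or any information on the geometry of $S$.

Section~\ref{prelim} collects the known results that we use. Section~\ref{currents} sets up the correspondence and derives formula \eqref{mc}. Theorems~\ref{main} and~\ref{test} are proved in Section~\ref{eu}. Section~\ref{forward} returns to equation \eqref{pde} and gives examples. Two proofs are postponed to the appendix.

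\section{Preliminaries}\label{prelim}

Throughout, $H=1+F+|G|$, and measures are nonnegative unless they are multiplied by a signed function. We write $\tau_c$ for the hitting time of $c$.

\begin{defi}
A \emph{solution from} $x\in\R$ is a continuous adapted process $X$ with values in $[-\infty,\infty]$, defined together with a Brownian motion $W$ on some filtered probability space, with the following properties. It starts at $x$, it is constant after the first time $\zeta$ at which it is infinite, and for all $t<\zeta$ we have $\int_0^tH(X_s)\,\rd s<\infty$ and the integral form of \eqref{sde}.

A \emph{stopped solution} satisfies these requirements up to and including a stopping time, after which it is constant. A point $c\in\R$ is \emph{attainable} from $x$ if some stopped solution from $x$ hits it with positive probability. A \emph{passage} from $x$ to $c$ is a solution from $x$ stopped at $\tau_c$, with $\tau_c<\zeta$ almost surely.
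\end{defi}

We use three standard facts about martingale problems; see \cite[Chapter~6]{SV} and \cite[\S5.4]{KS}. The conditional law of a solution after a stopping time is almost surely the law of a solution from its position at that time. A stopped solution can be continued by solutions from its final position. Finally, uniqueness of the one-dimensional marginals from every initial point implies uniqueness in law. In particular, a passage from $x$ to $c$ yields a passage to $c$ from every point between them.

Let $(l,r)$ be an interval of regular points, and let $B$ be a primitive of $G/F$ on it. The \emph{classical diffusion} on $(l,r)$ is the one with scale density $\re^{-B}$ and speed density $\re^{B}/F$, run until it exits. It has the following properties \cite[\S5.5]{KS}, \cite[Chapter~23]{Kallenberg}.
\begin{enumerate}
\item[(R1)] It spends no time in Lebesgue null sets, and it solves \eqref{sde} until it leaves any given compact subinterval. From the interior of such a subinterval it exits almost surely, through each end with positive probability.
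\item[(R2)] If $F>0$ on $(l,r)$, every solution agrees with it in law up to the exit from $(l,r)$.
\item[(R3)] Its mean occupation measure is at most $F(y)^{-1}\big(\int_y^r\re^{B(y)-B(z)}\rd z\big)\rd y$. If this measure is infinite near $r$, then $r$ is not reached in finite time (Feller's test).
\end{enumerate}

We also need the \emph{superposition principle} \cite[Theorem~2.5]{Trevisan}. Let $(p_t)_{0\leq t\leq1}$ be a narrowly continuous family of probability measures that solves \eqref{pde} in distributions, with Borel coefficients and $\int_0^1\!\int H\,\rd p_t\,\rd t<\infty$. Then the $p_t$ are the marginals of a solution of the martingale problem. By disintegration, there is a measurable family of path laws $Q_y$ such that $Q_y$ solves \eqref{sde} on $[0,1]$ from $y$ for $p_0$-almost every $y$, and $\int Q_y\,p_0(\rd y)$ has marginals $p_t$. After normalization, this applies to any constant finite mass.

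\section{Stationary currents and duality}\label{currents}

The \emph{cost} of a measure $\nu$ on an open interval $I$ is $\int H\,\rd\nu$. We say that $\nu$ \emph{has flux} $j$ if its cost is finite, $j$ is a bounded Borel function, and $G\nu-(F\nu)'=j$ in $\mathcal D'(I)$. Equivalently, the cost is finite and
\begin{equation}\label{flux}
F\nu=\ell\,\rd y,\qquad \rd\ell=G\nu-j\,\rd y,
\end{equation}
for a function $\ell\geq0$ of bounded variation on bounded subintervals. The letter $\ell$ without a subscript always denotes this function. At each point of $I$,
\begin{equation}\label{jump}
F(y)\nu(\{y\})=0,\qquad \ell(y+)-\ell(y-)=G(y)\nu(\{y\}).
\end{equation}
In particular, if $I=\R$ and $\nu([c,\infty))=0$, then $\ell(c-)=0$.

\begin{defi}
A \emph{current} on a bounded interval $(x,c)$ is a measure with flux $1$. It is \emph{absorbed} if $\ell(c-)=0$. It \emph{issues from} $x$ if $\ell(x+)=0$, or if $F(x)=0<G(x)$.
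\end{defi}

By \eqref{jump}, $x$ is a right source exactly when some current issues from it. The measure in \eqref{source} is obtained by adding the atom $\ell(x+)/G(x)$ at $x$ when $\ell(x+)>0$. If $[x,c]$ consists of regular points, then $F(y)^{-1}\big(\int_y^c\re^{B(y)-B(z)}\rd z\big)\rd y$ is an absorbed current on $(x,c)$. Hence
\begin{equation}\label{regzero}
\text{a regular zero of $F$ is a right source, a trap or a left source, as $G>0$, $G=0$ or $G<0$ there.}
\end{equation}

\begin{defi}\label{deadend}
A point $z$ is a \emph{dead end} if there are $u<v<z$ with the following properties, or if the mirror properties hold.
\begin{enumerate}
\item[(D1)] Each interval $(u,c)$, $v<c<z$, carries a current.
\item[(D2)] The masses $\mu((v,c))$ of all absorbed currents $\mu$ on these intervals have a finite upper bound $K$.
\item[(D3)] No interval $(y,z)$ carries a current.
\end{enumerate}
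\end{defi}

Statements below are made for one direction, and their mirror images are used freely. The first one describes a measure with a flux on the singular set.

\begin{lem}\label{sing}
Let $\nu$ have flux $j$ on $I$, and let $y\in S\cap I$. If $\ell(y+)>0$, then $\ell(y-)=0$, $F(y)=0<G(y)$, and $y$ is the left end of a component of $S^c$. Moreover, $F\nu$ vanishes on $S$, and the nonatomic part of $G\nu$ equals $j\,\rd y$ on $S$.
\end{lem}

\begin{proof}
On an interval where $\ell\geq\eps>0$, we have $F>0$ almost everywhere and $\nu\geq(\eps/F)\rd y$, so $H/F$ is integrable there. Thus a positive limit of $\ell$ on one side of $y$ makes the nearby points on that side regular, and positive limits on both sides would make $y$ regular. Together with \eqref{jump}, this proves the first assertion.

It follows that $\ell$ vanishes at each of its continuity points in $S$. Hence $F\nu$ vanishes on $S$. The nonatomic part of the derivative of a function of bounded variation vanishes on every level set \cite[Proposition~3.92]{AFP}, and \eqref{flux} gives the last assertion.
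\end{proof}

Thus the restriction of a current on $(u,c)$ to $(y,c)$ issues from $y$, for every singular $y\in(u,c)$. All these points are right sources.

A flux can always be reduced, as shown in Appendix~\ref{thin:ap}.

\begin{lem}\label{thin}
Let $\nu$ have flux $j$ on a bounded interval $(u,c)$, and let $k$ be a Borel function with $0\leq k\leq j$. Then some measure $\tilde\nu\leq\nu$ has flux $k$, and the density of $F\tilde\nu$ tends to zero at $c$. In particular, every current dominates an absorbed current.
\end{lem}

We now pass from solutions to currents.

\begin{lem}\label{occ}
Let $X$ be a solution from $x$, stopped at $\tau$, with $\E\int_0^\tau H(X_t)\,\rd t<\infty$. Its occupation measure $\nu=\E\int_0^\tau\delta_{X_t}\,\rd t$ has, on $\R$, the flux
\[
j(y)=\PP(X_\tau>y)-\one_{\{y<x\}}.
\]
If $c>x$ is attainable from $x$, then $(x,c)$ carries a current. If $x$ is singular, this current can be chosen to issue from $x$.
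\end{lem}

\begin{proof}
For $\phi\in C_c^\infty(\R)$, It\^o's formula for a primitive of $\phi$ gives $\int\phi j\,\rd y=\int(F\phi'+G\phi)\,\rd\nu$. This is the first assertion.

Take a stopped solution that hits $c$ with positive probability. Stop it also at $\tau_c$, and when $\int_0^tH(X_s)\,\rd s$ reaches $n$. For large $n$ we have $\delta=\PP(X_\tau=c)>0$, so that $j\geq\delta$ on $(x,c)$. Lemma~\ref{thin} gives a current $\mu\leq\nu/\delta$ on $(x,c)$. If $x$ is singular, Lemma~\ref{sing} applied to $\nu$ shows that $\mu$ issues from $x$.
\end{proof}

Consequently, \emph{no solution crosses a singular point to the right unless that point is a right source}. The converse construction is carried out in Appendix~\ref{pass:ap}.

\begin{lem}\label{pass}
Let $\mu$ be a current on $(x,c)$ that issues from $x$. Then there is a passage from $x$ to $c$ that stays in $[x,c]$ and satisfies $\E\int_0^{\tau_c}H(X_t)\,\rd t<\infty$.

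Suppose in addition that $\mu$ is absorbed and that $c$ is not a left source. Then either the passage can be chosen with $\E\tau_c\geq\mu((x,c))$, or there is a solution, defined for all times, from some point of $[x,c)$.
\end{lem}

Next we identify the measure \eqref{mc} as the smallest current.

\begin{prop}\label{minimal}
Suppose that every zero of $F$ is singular. An interval $(u,c)$ carries a current if and only if $\int_{(u,c)}(1+|G|)\,\rd m_c<\infty$, and then $m_c$ is the smallest current on it. A singular point $x$ is a right source if and only if $\int_{[x,c)}(1+|G|)\,\rd m_c<\infty$ for some $c>x$. No regular point is a source.
\end{prop}

\begin{proof}
Let $\mu$ be a current on $(u,c)$, and let $(l,r)$ be a component of $(u,c)\setminus S$. On it, $\mu=(\ell/F)\rd y$ and $(\re^{-B}\ell)'=-\re^{-B}$. Since $\ell\geq0$, integration gives $\ell\geq\ell_c$. By Lemma~\ref{sing}, $\gamma>0$ almost everywhere on $S\cap(u,c)$, and the nonatomic part of $\mu$ is at least $\rd y/\gamma$ there. If $l>u$ and $\ell_c(l+)>0$, the same lemma and \eqref{jump} give $\gamma(l)>0$ and $\mu(\{l\})=\ell(l+)/\gamma(l)$. Hence $\mu\geq m_c$, and the integral is finite.

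Conversely, suppose that the integral is finite. On each component, $\ell_c'=(G/F)\ell_c-1$ is integrable, so $\ell_c$ has finite limits at both ends. We claim that
\begin{equation}\label{vanish}
\ell_c(r-)=0.
\end{equation}
Indeed, $s(y)=\int_y^r\re^{-B}$ is finite and tends to zero at $r$, while $(\log s)'=-1/\ell_c$. This rules out a positive limit. Therefore, in $\mathcal D'((u,c))$,
\[
\rd\big(\ell_c\one_{(l,r)}\big)=\Big(\frac GF\ell_c-1\Big)\one_{(l,r)}\,\rd y+\one_{\{l>u\}}\ell_c(l+)\delta_l.
\]
Both $\sup_{(l,r)}\ell_c$ and half the total variation of this measure are at most $r-l+\int_{(l,r)}|G|\,\rd m_c$. These bounds are summable over the components. On summing, we obtain $\rd\ell_c=Gm_c-\rd y$, because the middle term of \eqref{mc} contributes $\one_S\,\rd y$ to $Gm_c$. Also $Fm_c=\ell_c\,\rd y$, with $\ell_c$ bounded. Thus $m_c$ is a current.

By minimality, some current on $(x,c)$ issues from $x$ exactly when $m_c$ is a current that does. If $x$ is the left end of a component of $S^c$, issuing means that $m_c(\{x\})<\infty$. At other singular points, $S$ accumulates from the right, so $\ell_c(x+)=0$ by Lemma~\ref{sing}, and $m_c$ has no atom. At a regular point, $\ell_c(x+)>0$ and $F(x)>0$.
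\end{proof}

The key to uniqueness is that a second measure with the same flux would create a point with two types.

\begin{lem}\label{rigid}
Suppose that every point has at most one type. Let $u<c<c'$, and suppose that $(u,c')$ carries a current. Let $\nu$ have flux $j$ on $(u,c)$, with $|j|\leq1$ and $\ell(c-)=0$. Then $\nu$ is determined by $j$. Moreover $\nu\leq m_c$, with equality if $j=1$.
\end{lem}

\begin{proof}
By \eqref{regzero}, all zeros of $F$ are singular, so Proposition~\ref{minimal} applies. The singular points of $(u,c]$ are right sources. Hence they are neither traps nor left sources.

On a component $(l,r)$ of $(u,c)\setminus S$, equation \eqref{flux} gives
\[
\ell=\ell^j+k\re^{B},\qquad \ell^j(y)=\int_y^rj(z)\re^{B(y)-B(z)}\,\rd z,\qquad|\ell^j|\leq\ell_c,
\]
for a constant $k$. Suppose that $k\neq0$. Then $(\re^B/F)\rd y$ has finite cost on $(l,r)$. If $\ell(r-)=0$, then $\re^B\to0$ at $r$ by \eqref{vanish}, and so $r$ is singular. If $\ell(r-)>0$, then $r<c$, so $r$ is again singular, and $F(r)=0>G(r)$ by Lemma~\ref{sing}. For a large constant $M$, the measure
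\[
\frac{M\re^{B}-\ell_c}{F}\,\rd y
\]
is nonnegative near $r$ and has flux $-1$. In both cases it shows that $r$ is a left source, which is a contradiction. Thus $\nu=(\ell^j/F)\rd y$ outside $S$.

Now $\ell(r-)=0$ for every component, so Lemma~\ref{sing} gives $\ell(y-)=0$ at every singular $y\in(u,c)$. On $S\cap(u,c)$ we therefore have
\[
F\nu=0,\qquad G\nu=j\,\rd y+\sum_{l>u}\ell^j(l+)\delta_l.
\]
There are no traps in this set, so $G\neq0$ holds $\nu$-almost everywhere on it. Division by $G$ determines $\nu$, and comparison with \eqref{mc} gives the remaining assertions.
\end{proof}

\section{Existence and uniqueness}\label{eu}

\begin{prop}[Necessary conditions]\label{nec}
If there is a solution from every point, then every point has a type and there are no dead ends. If these solutions are also unique in law, then no point has two types.
\end{prop}

\begin{proof}
A solution from a singular point that is not a trap cannot be constant. By Lemma~\ref{occ}, that point is a source.

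Suppose that $z$ is a dead end, with $u,v,K$ as in Definition~\ref{deadend}. Take a solution $X$ from some $y\in(v,z)$. By (D3) and Lemma~\ref{occ}, it never hits $z$. Change the coefficients to $F=0$, $G=1$ on $(-\infty,u]$. This does not affect currents on $(u,c)$, and they now issue from $u$. By (D1) and Lemma~\ref{pass}, the new equation has passages from $u$ to $y$ and from $v$ to $y$ that stay in $[u,y]$. Run the first passage. Then alternate independent copies of $X$, stopped at $\tau_v$, with copies of the second passage. The cycles are identically distributed, so we obtain a solution $Z$ of the new equation that stays in $[u,z)$ and spends infinite time in $(v,z)$.

Fix $c\in(v,z)$. Stop $Z$ at $\tau_c$ or when $\int_0^tH(Z_s)\,\rd s$ reaches $n$, whichever comes first. On $(u,c)$, the occupation measure $\nu$ has a flux $j\in[0,1]$, and $\ell(c-)=0$. By (D1) and Lemma~\ref{thin}, we can add a measure with flux $1-j$ to obtain an absorbed current. Thus $\nu((v,c))\leq K$. Letting $n\to\infty$ and then $c\uparrow z$, we find that the mean time spent by $Z$ in $(v,z)$ is at most $K$. This is a contradiction.

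Finally, fix $x$ and a small $\eps>0$. Each type of $x$ gives a solution stopped on leaving $(x-\eps,x+\eps)$. For a regular point it uses both exits, by (R1). For a trap it uses neither. For a right or left source it uses only the corresponding exit, by Lemma~\ref{pass}. All of these can be continued by solutions from $x\pm\eps$. Two types therefore give two different laws.
\end{proof}

\begin{prop}[Existence]\label{exist}
If every point has a type and there are no dead ends, then there is a solution from every point.
\end{prop}

\begin{proof}
Call a point \emph{special} if it is singular or a zero of $F$.

\emph{Step 1: regular intervals.} Let $(l,r)$ consist of regular points. Suppose that each finite singular endpoint has a neighborhood whose intersection with $(l,r)$ contains no zero of $F$. We claim that the classical diffusion, stopped at its exit, is a stopped solution. We need only check that $\int H(X_t)\,\rd t$ stays finite when a finite singular endpoint, say $r$, is reached in finite time.

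For $u<c<r$ with $u$ close to $r$, the only absorbed current on $(u,c)$ is $F(y)^{-1}\big(\int_y^c\re^{B(y)-B(z)}\rd z\big)\rd y$. These currents increase to the measure in (R3), and every current on an interval $(y,r)$, $y\geq u$, dominates that measure. Since $r$ is not a dead end, either (D2) or (D3) fails. In the first case the measure in (R3) is infinite near $r$, and $r$ is not reached. In the second case it has finite cost near $r$, and so does the occupation measure. This proves the claim.

If $x$ is not special, consider its component in $S^c$. Let $r$ be a zero of $F$ to the right of $x$ in this component if there is one, and the right end of the component otherwise. Choose $l$ in the same way. The claim applies, and the finite points among $l,r$ are special. So it suffices to construct solutions from special points.

\emph{Step 2: reductions.} Traps have constant solutions. By \eqref{regzero} and symmetry, we may assume that $x$ is a right source which is singular or satisfies $F(x)=0<G(x)$. Let $b\in(x,\infty]$ be the supremum of the points attainable from $x$. By Lemmas~\ref{occ} and~\ref{pass}, there is a passage from $y$ to $c$ whenever $x\leq y<c$ and $c$ is attainable from $x$. It is therefore enough to find a solution from one attainable point $y\geq x$.

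If an attainable $y>x$ is a trap, we are done. If it is a left source, we alternate independent passages from $y$ to a nearby point of $(x,y)$ and back, and we are done again. If $b$ is attainable, it is neither regular nor a right source, since otherwise a larger point would be attainable. It is then a trap or a left source. Thus we may assume that $b$ is not attainable, and that $(x,b)$ contains no traps and no left sources.

\emph{Step 3: special points do not accumulate at $b$ from the left.} Choose $x<u<y<b$ so that $[u,b)$ has no special points. Run the classical diffusion on $(u,b)$ from $y$. Whenever it hits $u$, return to $y$ by a passage and start again independently. By Step 1, each run is a stopped solution, so it does not hit $b$ if $b$ is finite. Infinitely many identically distributed cycles take infinite time. This gives a solution from $y$.

\emph{Step 4: special points accumulate at $b$ from the left.} A special $y\in(x,b)$ is singular or satisfies $F(y)=0<G(y)$. In both cases, a current on an interval containing $y$ restricts to a current that issues from $y$.

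If $b=\infty$, take special points $y_n\uparrow\infty$, and join passages from $y_n$ to $y_{n+1}$ that stay in $[y_n,y_{n+1}]$. The resulting process tends to $+\infty$, in finite or infinite time, and is a solution.

Let $b<\infty$. Then (D1) holds with $u=x$ and $z=b$. So does (D3), because a current on an interval ending at $b$ would give a passage to $b$ from a special point. Hence (D2) fails for every $v\in(x,b)$. For each special $y\in(x,b)$, there is thus an absorbed current of mass greater than $2$ on some $(y,c)$, $c<b$, that issues from $y$. By Lemma~\ref{pass}, either we have a solution from a point of $[y,c)$ and are done, or there is a passage from $y$ to $c$ that stays in $[y,c]$ and has $\E\tau_c>2$.

In the latter case, some passage from a point of $[y,c)$ to $c$ satisfies $\PP(\tau_c>1)>1/2$. Otherwise, conditioning at integer times would give $\PP(\tau_c>n)\leq2^{-n}$, and so $\E\tau_c\leq2$. Since $y$ can be taken arbitrarily close to $b$, we obtain such slow passages from $y_n$ to $c_n$, with $y_1<c_1<y_2<c_2<\dots<b$. Join independent copies of them by passages from $c_n$ to $y_{n+1}$. By the Borel--Cantelli lemma the total duration is infinite, and we have a solution.
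\end{proof}

\begin{prop}[Uniqueness]\label{uniq}
If every point has at most one type, then any two solutions from the same point have the same law.
\end{prop}

\begin{proof}
\emph{Step 1: starting at a source.} Let $x$ be a right source. It is singular and is not a left source, so no solution from $[x,\infty)$ goes below $x$. Let $b(x)$ be the supremum of the points attainable from $x$, and fix $c\in(x,b(x))$. By Lemma~\ref{occ}, some $(x,c')$ with $c'>c$ carries a current. Thus Lemma~\ref{rigid} applies on $(x,c)$.

Take a solution from $y\in[x,c)$, stopped at $\tau_c$. Stop it also when $\int_0^tH(X_s)\,\rd s$ reaches $n$. Its occupation measure $\nu$ is carried by $[x,c)$ and has a flux bounded by $1$. Hence $\nu\leq m_c$ on $(x,c)$. Since $x$ is not a trap, \eqref{jump} shows that $\nu(\{x\})=0$ if $G(x)=0$, and that otherwise
\[
\nu(\{x\})=\frac{\ell(x+)}{G(x)}\leq\frac{\ell_c(x+)}{|G(x)|}.
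\]
Letting $n\to\infty$ gives $\E\int_0^{\tau_c}H(X_t)\,\rd t\leq C$, where $C$ depends neither on $y$ nor on the solution. The occupation measure up to $\tau_c$ therefore has flux $\one_{(y,c)}$. By Lemma~\ref{rigid} and the formula for the atom, it is a measure $g_y$ that does not depend on the solution. The formulas in the proof of that lemma show that $g_y$ depends measurably on $y$.

We conclude by the usual resolvent argument. Put $Uf(y)=\int f\,\rd g_y$. This is an operator of norm at most $C$ on bounded Borel functions on $[x,c)$. By conditioning, on $\{t<\tau_c\}$,
\[
Uf(X_t)=\E\Big[\int_t^{\tau_c}f(X_s)\,\rd s\,\Big|\,\mathcal F_t\Big].
\]
Fubini's theorem then gives
\[
\E\int_0^{\tau_c}\re^{-\lambda t}(f+\lambda Uf)(X_t)\,\rd t=Uf(y).
\]
For $0<\lambda<1/C$, the operator $I+\lambda U$ is invertible. Thus, for continuous $h$, the Laplace transform of the bounded right-continuous function $t\mapsto\E[h(X_t);t<\tau_c]$ is determined on an interval of values of $\lambda$. The marginals of the stopped solution are therefore unique from every $y\in[x,c]$, and so is its law. Letting $c\uparrow b(x)$, we see that the law of a solution from $x$ is determined up to $\tau_{b(x)}$.

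\emph{Step 2: continuation.} We divide a path into stages, according to the point where each stage begins. From a regular point, the stage lasts until the exit from its component in $S^c$. Its law is unique by \eqref{regzero} and (R2). From a singular point that is not a source, the path is constant by Lemma~\ref{occ}, and the stage never ends. From a right source $x$, the stage ends at $\tau_{b(x)}$. From a left source $x$, it ends at $\tau_{a(x)}$, where $a(x)$ is the infimum of the attainable points. By Step 1 and conditioning, the law is determined through any finite number of stages. It remains to show that the stages do not accumulate in finite time.

Suppose that a stage from a right source $x$ ends at a finite point $b=b(x)$ with positive probability. Then $b$ is singular and is not a right source. If it is not a left source, the next stage never ends. If it is, put $a=a(b)\in[x,b)$. A singular point of $(a,b)$ would be a source of both kinds, so there is none. If the stage from $b$ can end, then $a$ is singular and is not a left source. If $a$ is a right source, then $a<b(a)\leq b$, and a stage from $a$ can only end at a singular point, which must be $b$. Thus a path with infinitely many stages eventually alternates between two fixed distinct points. By continuity, this takes infinite time.
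\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (a) and (b) follow from Propositions~\ref{nec}, \ref{exist} and~\ref{uniq}.

For (c), assume (D1) and (D2), with $G$ bounded on $[u,z]$. Change the coefficients on $(-\infty,u]$ as in Proposition~\ref{nec}, and take $c_n\uparrow z$. By Lemma~\ref{pass}, we can join passages of finite mean cost from $u$ to $c_1$, from $c_1$ to $c_2$, and so on. The occupation measures $\nu_n$ up to $\tau_{c_n}$ increase, and $\nu_n$ is an absorbed current on $(u,c_n)$. Hence $\nu_n((v,c_n))\leq K$. By \eqref{flux}, the density of $F\nu_n$ is at most $z-u+K\sup_{[u,z]}|G|$ on $(v,c_n)$. The costs on $(v,z)$ are therefore bounded, and $\lim\nu_n$ is a current on $(v,z)$. So (D3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
By \eqref{regzero} and Proposition~\ref{minimal}, conditions (i) and (ii) together say that every point has exactly one type. Assume this. We must show that (iii) is equivalent to the absence of dead ends. Under (D1), Lemmas~\ref{thin} and~\ref{rigid} show that $m_c$ is the unique absorbed current on $(u,c)$.

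If (iii) fails for $u<z$, then (D1) and (D2) follow from $m_c\leq m_z$ and Proposition~\ref{minimal}. The same proposition gives (D3).

Conversely, let $z$ be a dead end. After moving $u$ and $v$ toward $z$, we may assume that either $(u,z)$ has no singular points, or singular points accumulate at $z$ from the left. In both cases $m_c\uparrow m_z$ on $(u,z)$ as $c\uparrow z$. Thus $m_z((v,z))<\infty$ by (D2). Also, $m_z$ has finite cost on $(v,c)$ for each $c<z$. In the first case this holds because $\ell_z$ is finite, and hence continuous, on $(u,z)$. In the second it follows from (D1), since $m_z=m_{c'}$ to the left of any singular $c'<z$. Finally, (D3) and Proposition~\ref{minimal} give $\int_{(v,z)}|G|\,\rd m_z=\infty$. So (iii) fails for the pair $v<z$.
\end{proof}

\section{The forward equation and large time behavior}\label{forward}

Let $F\geq0$ and $G$ be bounded Borel functions on $[0,1]$, extended by zero to $\R$. Following \cite{CS}, a \emph{weak solution} of \eqref{pde} is a measurable family $p(t)$ of nonnegative measures on $[0,1]$, with essentially bounded masses, such that
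\[
\int_0^\infty\!\!\int\big(\partial_t\phi+F\partial_x^2\phi+G\partial_x\phi\big)\,\rd p(t)\,\rd t+\int\phi(0,\cdot)\,\rd p^0=0
\]
for all $\phi\in C_c^\infty([0,\infty)\times[0,1])$. Such a family has a narrowly continuous version, with constant mass and $p(0)=p^0$. We always use this version.

\begin{thm}[Forward equation]\label{fwd}
Equation \eqref{pde} has a weak solution for every finite measure $p^0$ on $[0,1]$ if and only if every point of $[0,1]$ has a type. It has exactly one weak solution for every $p^0$ if and only if conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{test} hold on $[0,1]$.
\end{thm}

\begin{proof}
Points outside $[0,1]$ are traps and have no other type, and solutions of \eqref{sde} from $[0,1]$ stay in $[0,1]$. There are no dead ends. It therefore suffices to show that existence, and then uniqueness, are equivalent for the two equations.

The marginals of a solution of \eqref{sde} form a weak solution, by It\^o's formula. The pairs consisting of a point and the law of a solution from it form a Borel set. If there is a solution from every point, we can thus choose these laws in a universally measurable way \cite[Theorem~18.1]{Kechris} and integrate them against $p^0$. Conversely, the superposition principle, applied on successive unit time intervals, represents any weak solution as such a mixture. This proves the equivalence for existence, and shows that uniqueness in law implies uniqueness for \eqref{pde}. Uniqueness for \eqref{pde} with Dirac data gives uniqueness of the marginals, and hence uniqueness in law.
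\end{proof}

In particular, the uniqueness statement, the conservation laws and the limiting measure of \cite{CS} require neither smoothness nor simple zeros.

\begin{cor}
Suppose that $F$ and $G$ vanish at $0$ and $1$, that $F>0$ and $1/F$ is locally integrable on $(0,1)$, and that $G/F\in L^1(0,1)$. Put $\psi(x)=\int_0^x\re^{-B}\big/\int_0^1\re^{-B}$. Then \eqref{pde} has a unique weak solution for every $p^0$. It conserves $\int\rd p(t)$ and $\int\psi\,\rd p(t)$, and it converges narrowly as $t\to\infty$ to
\[
\Big(\int(1-\psi)\,\rd p^0\Big)\delta_0+\Big(\int\psi\,\rd p^0\Big)\delta_1.
\]
\end{cor}

\begin{proof}
We have $\ell_c(0+)>0$ and $\gamma(0)=0$, so $m_c(\{0\})=\infty$. The same argument applies at $1$. The endpoints are thus traps and not sources, and Theorem~\ref{fwd} applies. The solution of \eqref{sde} is the classical diffusion, stopped at the endpoints. Since $\psi$ is its scale function, $\psi(X)$ is a bounded martingale. Hence $X_t$ converges, and by (R1) the limit is $0$ or $1$.
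\end{proof}

For continuous coefficients, only the common zeros require the integral test.

\begin{cor}
Let $F$ and $G$ be continuous on $\R$. Uniqueness in law holds for \eqref{sde} from every point if and only if $1/F$ is not integrable near any zero of $F$ and, at every common zero $x$ of $F$ and $G$, we have $m_c([x,c))=\infty$ for all $c>x$, together with the mirror condition.
\end{cor}

\begin{proof}
Solutions exist by Skorokhod's theorem \cite[Theorem~IV.2.3]{IW}, so every point has a type. Singular points are zeros of $F$. By Theorem~\ref{test} and symmetry, it suffices to show that a point with $G(x)>0$ is not a left source. For a measure with flux $-1$ on a small interval ending at $x$, \eqref{flux} shows that $\ell$ is strictly increasing. Thus $\ell(x-)>0$, and the measure could only issue from $x$ if $G(x)<0$.
\end{proof}

\begin{rmk}
Suppose that the coefficients are bounded and that $F$ is Lipschitz on $\R$, as in the Wright--Fisher model. Then the difference of two solutions driven by the same Brownian motion has no local time at zero, and uniqueness in law implies pathwise uniqueness \cite[\S IX.3]{RY}. By the Yamada--Watanabe theorem, conditions (i) and (ii) are then also necessary and sufficient for strong existence together with pathwise uniqueness, with any bounded Borel drift.
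\end{rmk}

We end with three examples. In the first two the singular points need not be isolated.

\begin{ex}
Let $A$ be a Borel set, and consider $\rd X=\rd t+\one_A(X)\,\rd W$. Here $S$ is the support of Lebesgue measure restricted to $A^c$. There are no traps, and there are no left sources because $G>0$. On a component $(l,r)$ of $(x,c)\setminus S$ we have $\int_l^r\ell_c/F+\ell_c(l+)=r-l$. Thus $m_c$ can only be infinite through a division by $\gamma=0$. The equation has a unique solution from every point if and only if
\[
A^c\subset S,\qquad A\cap S\text{ is Lebesgue null},\qquad\text{no left end of a component of $S^c$ lies in $A$}.
\]
\end{ex}

\begin{ex}
Let $0<\beta<1$, let $1=x_0>x_1>\cdots$ decrease to $0$, and put $d_k=x_k-x_{k+1}$. Set
\[
F(y)=\frac{y(x_k-y)}{d_k}\ \text{ on }(x_{k+1},x_k],\qquad G(y)=y^\beta\ \text{ on }(0,1),
\]
and let both vanish elsewhere. The points $x_k$, $k\geq1$, are right sources and have no other type. The point $1$ is only a trap. Uniqueness depends on whether the trap $0$ is a source.

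On $(x_{k+1},x_k)$ we have $\ell_1(y)\leq x_k-y$, so this interval has $m_1$-mass at most $d_k\log(x_k/x_{k+1})$. On its left half, $G/F\leq2y^{\beta-1}$, and so $\ell_1(x_{k+1}+)\geq d_k\re^{-2/\beta}/2$. The atom at $x_{k+1}$ is therefore comparable to $d_kx_{k+1}^{-\beta}$, and it dominates the mass of the interval up to a constant. Uniqueness holds exactly when
\[
\sum_kd_k\,x_{k+1}^{-\beta}=\infty.
\]
For $x_k=\exp(-q^k)$, $k\geq1$, with $q>1$, this means $\beta q\geq1$.
\end{ex}

\begin{ex}
Condition (iii) cannot be dropped. Take $F(y)=1$ and $G(y)=\frac{\rd}{\rd y}\sin(y^{-2})$ for $y\neq0$, with $F(0)=G(0)=0$. Since $B$ is bounded, the origin is a trap and not a source, and (i) and (ii) hold. But $\ell_0(y)$ is comparable to $|y|$, so $m_0$ is finite near $0$ while $|G|m_0$ is not. The origin is a dead end. At isolated singular points, this divergence of the drift integral appears in \cite{CE}.
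\end{ex}

\appendix

\section{Postponed proofs}

\subsection{Reducing a flux}\label{thin:ap}

\begin{proof}[Proof of Lemma~\ref{thin}]
For $\eps>0$, put
\[
h_\eps(y)=\int_y^c\frac{k(z)}{\ell(z)+\eps}\exp\Big(-\int_y^z\frac{j}{\ell+\eps}\Big)\rd z.
\]
This function is Lipschitz, and $0\leq h_\eps\leq1$ because $0\leq k\leq j$. It satisfies $(\ell+\eps)h_\eps'=jh_\eps-k$. By the product rule,
\[
Gh_\eps\nu-(Fh_\eps\nu)'=jh_\eps-\ell h_\eps'=k+\eps h_\eps'.
\]
As $\eps\to0$, the last term tends to zero in distributions. Along a subsequence, $h_\eps$ converges weakly-$*$ in $L^\infty(\nu)$ to some $h$ with $0\leq h\leq1$. Since $F,G\in L^1(\nu)$, the measure $\tilde\nu=h\nu$ has flux $k$.

The density of $F\tilde\nu$ is $h\ell$ almost everywhere. It tends to zero at $c$ if $\ell(c-)=0$. If $\ell(c-)>0$, then $h_\eps(y)\leq C(c-y)$ near $c$, uniformly in $\eps$, and the same conclusion follows.
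\end{proof}

\subsection{From a current to a passage}\label{pass:ap}

\begin{proof}[Proof of Lemma~\ref{pass}]
By Lemma~\ref{thin}, we may assume that $\mu$ is absorbed, since a smaller current still issues from $x$. If $\ell(x+)>0$, add the atom $\ell(x+)/G(x)$ at $x$. We obtain a measure $\bar\mu$ on $[x,c)$ whose flux on $\R$ is $\one_{(x,c)}$.

Change the coefficients to $F=0$, $G=1$ outside $[x,c)$. Solutions of the new equation move right at unit speed outside $[x,c]$. In particular, they never go below $x$ after reaching it. The measures
\[
p_t=\one_{(x-1+t,\,x)}\,\rd y+\bar\mu+\one_{(c,\,c+t)}\,\rd y,\qquad0\leq t\leq1,
\]
have flux $\one_{(x-1+t,\,c+t)}$ for the new coefficients. Since $\partial_tp_t=\delta_{c+t}-\delta_{x-1+t}$, they solve the new forward equation. They have constant mass and constant finite cost. Let $Q_y$ be given by the superposition principle. For $\rho\leq p_0$, let $T\rho$ be the time-one marginal of $\int Q_y\,\rho(\rd y)$, restricted to $(-\infty,c)$.

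Put $\rho_0=\one_{(x-1,x)}\,\rd y$. Then $p_0=\rho_0+\bar\mu$ and $Tp_0=\bar\mu$. By induction, the measures $\rho_{n+1}=T\rho_n$ are well defined, and
\begin{equation}\label{sum}
\sum_{n\geq1}\rho_n\leq\bar\mu.
\end{equation}
Start a process with law $\rho_0$, and run it with the kernel $Q$ on successive unit time intervals, until the first integer time at which it is in $[c,\infty)$. The probability that it is still running after time $n$ is the mass of $\rho_n$, which tends to zero by \eqref{sum}. So the process almost surely hits $x$ and then $c$. Between these two times it stays in $[x,c]$ and solves the original equation. Since $\sum_{n\geq0}\rho_n\leq p_0$, its occupation measure on $[x,c)$ is at most that part of $\int_0^1p_t\,\rd t$, namely $\bar\mu$. This proves the first assertion.

Now suppose that $\mu$ was absorbed from the start and that $c$ is not a left source. For the new coefficients, $c$ is singular. It is still not a left source: as the new drift at $c$ is positive, a measure with flux $-1$ could only issue from $c$ by having $\ell(c-)=0$, and it would then do so for the original coefficients. By Lemma~\ref{occ}, a solution of the new equation that hits $c$ never goes below $c$ again. It then moves right at unit speed.

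If equality holds in \eqref{sum}, the occupation measure of the passage is therefore exactly $\bar\mu$, and $\E\tau_c\geq\mu((x,c))$. Otherwise, let $\rho_\infty=\bar\mu-\sum_{n\geq1}\rho_n\neq0$. Then
\[
T\rho_\infty=Tp_0-\sum_{n\geq0}T\rho_n=\rho_\infty.
\]
Starting from $\rho_\infty$, normalized, and iterating $Q$, we obtain a solution of the new equation that lies in $[x,c)$ at all integer times. It never hits $c$ and never goes below $x$. Hence it solves the original equation for all times. Conditioning on its initial point completes the proof.
\end{proof}

\end{document}
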